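# Spherical Nilpotent Orbits in Graded Lie Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automorphism of order $m$ of a connected reductive group $G$, with $m$ invertible in the ground field, defines a $\mathbb Z/m$-grading of $\mathfrak g=\operatorname{Lie}G$ and an action of a reductive subgroup $G_0$ on $\mathfrak g_1$. We prove in every characteristic that a nilpotent $G_0$-orbit in $\mathfrak g_1$ is spherical if its height is at most $3$, and only if its height is at most $\max(3,2m)$. Both bounds are sharp for all $m$. The case $m=1$ in good characteristic is a theorem of Fowler and Röhrle. We also classify the spherical nilpotent orbits of all such gradings, excluding only characteristic $2$ in types $B,C,F_4$ and characteristic $3$ in type $G_2$. The classification does not depend on the characteristic.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, $G$ is a connected reductive group over $k$, and $\theta$ is an automorphism of $G$ with $\theta^m=1$, where $p\nmid m$. We do not assume that $p$ is good for $G$.

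The eigenspaces of $\theta$ give a grading $\mathfrak g=\bigoplus_{i\in\mathbb Z/m}\mathfrak g_i$, and $G_0=(G^\theta)^\circ$ acts on $\mathfrak g_1$. These are the $\theta$-groups of È. B. Vinberg [Vi1]. They include the adjoint representation ($m=1$), the isotropy representations of symmetric spaces ($m=2$) and the representation spaces of cyclic quivers. A $G_0$-orbit is *spherical* if it contains a dense orbit of a Borel subgroup of $G_0$.

For $m=1$, D. I. Panyushev [Pa1] proved in characteristic zero that a nilpotent orbit is spherical exactly when its height is at most $3$. R. Fowler and G. Röhrle [FR] extended this to good characteristic, and M. Costantini [Co] classified the spherical unipotent classes in bad characteristic. Gradings were taken up in characteristic zero by Panyushev [Pa2, §5]. He reduced the question to a linear action, showed that height at most $3$ still implies sphericity, and proved that for $m=2$ spherical orbits have height at most $4$. D. R. King [Ki] completed the list for $m=2$; see [BCG] for a missing case and [GMP] for further results.

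The purpose of this paper is to treat all $m$, in arbitrary characteristic. Our first result (Theorem 3.9) is that for nilpotent $e\in\mathfrak g_1$,
$$\operatorname{ht}(e)\le3\ \Longrightarrow\ G_0\cdot e\text{ is spherical}\ \Longrightarrow\ \operatorname{ht}(e)\le\max(3,2m),$$
and that neither bound can be improved for any $m$. The height is defined by optimal cocharacters (Definition 2.7) and agrees with that of [FR] for good $p$. For $m=1$ the two bounds meet, and we recover the main theorem of [FR]. For $m\ge3$ the second implication appears to be new even over $\mathbb C$.

Our second result (Theorem 3.10) decides the cases between the two bounds. Call $p$ *special* if $p=2$ and $G$ has a simple factor of type $B_n$, $C_n$ ($n\ge2$) or $F_4$, or if $p=3$ and $G$ has a factor of type $G_2$. For every other $p$, good or bad, we characterize sphericity by inequalities between numbers of weights, and we parametrize the spherical orbits by Weyl group orbits of certain linearly independent sets of weights. Neither description involves $p$. The parametrization fails for special primes, and we do not obtain a full classification for them.

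The arguments of [FR] rest on the density of a parabolic orbit in $\mathfrak g_{\ge2}$, which can fail in bad characteristic. We work instead with fixed points of subtori, and show that for non-special $p$ sphericity itself forces this density. Panyushev's theorem over $\mathbb C$ is an input, but the classification in [FR] is not.

Section 2 collects the tools, among them a formula for the complexity of a module in terms of its weights. Section 3 treats orbits of height at most $3$, then degenerates a spherical orbit to a standard one, and deduces the two theorems. Section 4 discusses symmetric spaces, complexity in good characteristic, an explicit answer for cyclic quivers, and special primes.

## 2. Preliminaries

### 2.1. Notation

For an algebraic group $H$ we write $H^\circ$, $\mathcal DH$, $R_u(H)$ and $\mathfrak h$ for its identity component, derived group, unipotent radical and Lie algebra. Stabilizers and centralizers $C_H(\cdot)$ are taken reduced, and $Z^S$ is the set of fixed points of $S$ on $Z$.

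Fix a primitive $m$-th root of unity $\zeta\in k$, and let $\mathfrak g_i$ be the $\zeta^i$-eigenspace of $d\theta$. The group $G_0$ is reductive [St, §8], with Lie algebra $\mathfrak g_0$. Let $T$ be a maximal torus of $G_0$, with Weyl group $W_0$, and let $X$ and $Y$ be its spaces of rational characters and cocharacters. Let $\Phi_i\subset X$ be the set of non-zero weights of $\mathfrak g_i$, and put $\Phi=\bigcup\Phi_i$. Fix a norm on the cocharacters of $G$ that is invariant under $G$ and $\theta$ and comes from a rational inner product on each maximal torus.

Given a rational cocharacter $\lambda$ and a module $N$, let $N(j)$ be the subspace of $\lambda$-weight $j$, and define $N_{\ge2}$ and $N_{>2}$ accordingly. To $\lambda\in Y$ we attach the following objects:

- the parabolic subgroup $P=P_\lambda=LU$ of $G_0$, where $L=C_{G_0}(\lambda)$ and $U=R_u(P)$;
- a Borel subgroup $B_L\supseteq T$ of $L$;
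- the $P$-module $V=\mathfrak g_1\cap\mathfrak g_{\ge2}$.

For a subspace $E\subseteq X$ we set
$$\delta_\lambda(E)=\#\{\gamma\in\Phi_1\cap E\mid\langle\gamma,\lambda\rangle\ge2\}-\tfrac12\,\#\{\alpha\in\Phi_0\cap E\mid\langle\alpha,\lambda\rangle=0\}-\dim E.\tag{2.1}$$

### 2.2. Spherical Varieties and Fixed Points

Let $H$ be connected reductive with Borel subgroup $B$. The *complexity* $\kappa_H(Z)$ of an irreducible $H$-variety $Z$ is the least codimension of a $B$-orbit in $Z$, and $Z$ is spherical if $\kappa_H(Z)=0$. The next result goes back to Brion and Vinberg; for arbitrary characteristic see Knop [Kn2, §2].

**Theorem 2.2.** *Every closed irreducible $B$-stable subset of $Z$ contains a $B$-orbit of codimension at most $\kappa_H(Z)$ in it. In particular, $Z$ is spherical if and only if it has finitely many $B$-orbits.*

We also need a result of Richardson [Ri2, Thm. A].

**Lemma 2.3.** *Let $D$ be a torus or a finite group of order invertible in $k$, acting compatibly on a linear algebraic group $K$ and a $K$-variety $Z$. Then each $K$-orbit meets $Z^D$ in finitely many $(K^D)^\circ$-orbits, and these are open in the intersection.*

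In every characteristic $G$ has finitely many nilpotent orbits in $\mathfrak g$, see [HS] and [Ja, §2.8]. Letting $\mathbb Z/m$ act on $G$ by $\theta$ and on $\mathfrak g$ by $\zeta^{-1}d\theta$, we get the following standard consequence.

**Corollary 2.4.** *There are finitely many nilpotent $G_0$-orbits in $\mathfrak g_1$. Hence each is stable under non-zero scalars.*

### 2.3. The Complexity of a Module

The second half of the next proof adapts the argument for the local structure theorem, see [BLV] and [Kn1].

**Proposition 2.5.** *Let $H$ be connected reductive, $B$ a Borel subgroup, $T_H\subseteq B$ a maximal torus, and $N$ a finite-dimensional $H$-module. Then*
$$\kappa_H(N)=\max_S\big(\dim N^S-\dim C_B(S)/S\big),$$
*where $S$ runs over the subtori of $T_H$. Given a dense open $H$-stable subset of $N$, the maximum is attained by some $S$ with a fixed point in that subset.*

*Proof.* Fix $S$. By Rosenlicht's theorem, a dense open subset of $\overline{B\cdot N^S}$ has a geometric quotient by $B$. Its dimension is at most $\kappa_H(N)$, by Theorem 2.2. Each $B$-orbit meets $N^S$ in dimension at most $\dim C_B(S)/S$, by Lemma 2.3. This proves the inequality $\ge$.

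For the converse we claim that, for generic $v\in N$, a maximal torus $S$ of $C_B(v)$ has finite index in its centralizer in $C_B(v)$.

Choose a $B$-eigenfunction $f\in k[N]$ for which the set $I$ of simple roots orthogonal to its weight $\chi$ is minimal. Taking products, we see that the weight of every $B$-eigenfunction is orthogonal to $I$. Let $Q=MQ_u$ be the standard parabolic subgroup of type $I$, with Levi subgroup $M$ and unipotent radical $Q_u$.

Let $F\subseteq k[N]$ be the submodule generated by $f$, and let $\xi\in F^*$ be a vector of lowest weight $-\chi$. The stabilizer of $[\xi]\in\mathbb P(F^*)$ lies in the parabolic subgroup opposite to $Q$, so it meets $Q_u$ trivially. If $f(v)\ne0$, then evaluation at $v$ gives a point of $\mathbb P(F^*)$ whose $T_H$-orbit has $[\xi]$ in its closure. By semicontinuity, $C_{Q_u}(v)$ is finite.

In a finite-dimensional $M$-submodule of $k[N]^{Q_u}$, a weight that is maximal for the order defined by $I$ belongs to a $B$-eigenfunction, so it is orthogonal to $I$. No other $M$-dominant weight lies below such a weight. Hence all weights are orthogonal to $I$, and $\mathcal DM$ acts trivially on $k[N]^{Q_u}$. The orbits of the unipotent group $Q_u$ are closed, and generic ones are separated by polynomial invariants. Therefore $\mathcal DM\cdot v\subseteq Q_u\cdot v$ for generic $v$.

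For generic $v$ the projection $C_B(v)\to B\cap M$ thus has finite kernel, and its image contains the normal subgroup $B\cap\mathcal DM$. So the image of $S$ contains a maximal torus of $\mathcal DM$, and its centralizer in $M$ is a torus. The claim follows.

After conjugating by $B$ we have $S=C_{T_H}(v)^\circ$, which leaves finitely many possibilities for $S$. Inside the given open set, choose a dense open subset $N_0$ with a geometric quotient $N_0/B$. For one of these tori $S$, the set of $v\in N_0^S$ with $\dim C_B(S)\cdot v=\dim C_B(S)/S$ dominates $N_0/B$. Hence $\kappa_H(N)\le\dim N^S-\dim C_B(S)/S$. ∎

In particular, $\kappa_H(N)$ depends only on the roots of $H$ and the character of $N$.

### 2.4. Kempf–Rousseau Theory

Let $N$ be a module for a connected reductive subgroup $H$ of $G$, and let $0\ne v\in N$ satisfy $0\in\overline{H\cdot v}$. A rational cocharacter $\lambda$ of $H$ is *optimal* for $v$ if it has least norm subject to $v\in N_{\ge2}$. Part (i) below is due to Kempf and Rousseau, see [Ke]. Part (ii) is the Kirwan–Ness criterion; for arbitrary characteristic see [Ts] and [CP].

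**Theorem 2.6.**

(i) *Optimal cocharacters exist. They all define the same parabolic subgroup $P(v)$, which contains $C_H(v)$. They form one $R_u(P(v))$-orbit, and each maximal torus of $P(v)$ contains exactly one of them.*

(ii) *Let $v\in N_{\ge2}$ have component $v_2$ in $N(2)$. Let $L^\perp$ be generated by the derived group of $C_H(\lambda)$ and the subtorus orthogonal to $\lambda$ in a maximal torus of $C_H(\lambda)$. Then $\lambda$ is optimal for $v$ if and only if $0\notin\overline{L^\perp\cdot v_2}$.*

**Definition 2.7.** The *height* $\operatorname{ht}(e)$ of a nilpotent element $e\in\mathfrak g$ is the largest $j$ with $\mathfrak g(j)\neq0$, for an optimal cocharacter $\lambda$ of $G$. For $e=0$ we take $\lambda=0$.

Clarke and Premet [CP] showed that, for every $p$, such a $\lambda$ is conjugate to the cocharacter given by the weighted Dynkin diagram of a complex nilpotent orbit. In particular, its weights on $\mathfrak g$ are integers. For good $p$, associated cocharacters are optimal ([Pr], [FR, §2.6]), so Definition 2.7 agrees with the definition in [FR].

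**Lemma 2.8.** *Let $e\in\mathfrak g_1$ be nilpotent. The optimal cocharacters of $G_0$ for $e$ exist and are optimal as cocharacters of $G$.*

*Proof.* Since $d\theta(e)=\zeta e$, the automorphism $\theta$ permutes the optimal cocharacters of $G$ for $e$ and stabilizes their parabolic subgroup. It stabilizes a maximal torus of this subgroup [St, Thm. 7.5], so it fixes the unique optimal cocharacter in that torus. ∎

For $\lambda\in Y$, let $V^\circ$ be the set of $v\in V$ for which $\lambda$ is optimal. By Theorem 2.6, it is open and $P$-stable, and any $g\in G_0$ with $g\cdot V^\circ\cap V^\circ\ne\varnothing$ lies in $P$. The next lemma is a form of the reduction in [Pa2] and [FR, §2.7] that needs no density assumption.

**Lemma 2.9.**

(i) *If $V$ is a spherical $L$-module, then every $G_0$-orbit meeting $V$ is spherical.*

(ii) *The group $P$ has finitely many orbits on $V^\circ$. If $x\in V^\circ$ and $G_0\cdot x$ is spherical, then $B_L$ has finitely many orbits on $P\cdot x$.*

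*Proof.* The Borel subgroup $B^-=R_u(P_{-\lambda})B_L$ of $G_0$ satisfies $B^-\cap P=B_L$, and $B^-P$ is dense in $G_0$. If $B_L\cdot v$ is dense in $V$, then $B^-\cdot v$ is dense in the closed set $G_0\cdot V$, so (i) follows from Theorem 2.2. Points of $V^\circ$ conjugate under $G_0$ are conjugate under $P$, and those conjugate under $B^-$ are conjugate under $B_L$. So (ii) follows from Corollary 2.4 and Theorem 2.2. ∎

### 2.5. Reduction to Simple Groups and Lifting to $\mathbb C$

The map to the adjoint group induces a bijection of nilpotent cones [Ja, §2.7]. It respects $\theta$, scalars, heights, sphericity and the sets $\Phi_i$. An adjoint group is a product of simple groups permuted by $\theta$. A cycle of $d$ factors contributes the same representation, with the same heights, as one of its factors with $(\theta^d,\zeta^d,m/d)$ in place of $(\theta,\zeta,m)$.

The statements of this paper can be checked one cycle at a time. For those involving (2.1), it is enough to consider subspaces spanned by weights, and these split along the cycles. **Until the end of Section 3 we therefore assume in proofs that $G$ is simple and adjoint.**

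By [St, §§7–8], we may write $\theta=\operatorname{Int}(\tau(\zeta))\circ\sigma$, where $\sigma$ is a pinned automorphism, $T$ is the torus of $\sigma$-fixed points in the pinned maximal torus, and $\tau$ is a cocharacter of $T$. The same formula defines a grading of the Chevalley form over $\mathbb Z[1/m,e^{2\pi i/m}]$, and hence of the complex Lie algebra of the same type. Each $\mathfrak g_i$ has the same character over $k$ and over $\mathbb C$. We identify subtori of $T$ over the two fields through their annihilators in $X$.

The complex theory ([Kac, Ch. 8], [He, Ch. X, §5]) now gives the following facts.

- **(W1)** $\Phi$ is an irreducible, possibly non-reduced, root system in $X$. It is the root system of $G$ if $\sigma=1$, and it has type $G_2$ only if $G$ has type $G_2$ or $\sigma$ has order $3$. Moreover $\Phi_{-i}=-\Phi_i$, and each $\alpha\in\Phi_i$ has multiplicity one in $\mathfrak g_i$.
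- **(W2)** If $\beta,\beta'\in\Phi_1$ are distinct and $(\beta,\beta')>0$, then $\beta-\beta'\in\Phi_0$.
- **(W3)** Over $\mathbb C$, the weight spaces of $\mu\in\Phi_0$ and $\beta\in\Phi_1$ have non-zero bracket whenever $\mu+\beta\in\Phi_1$.

If $S\subseteq T$ has annihilator $E$, then $\delta_\lambda(E)=\dim V^S-\dim C_{B_L}(S)/S$ by (W1). So Proposition 2.5 gives
$$\kappa_L(V)=\max_{E\subseteq X}\delta_\lambda(E).\tag{2.10}$$

### 2.6. Admissible Sets

The following sets play the part of Vinberg's carrier algebras [Vi2] with principal grading.

**Definition 2.11.** A linearly independent subset $\Gamma\subseteq\Phi_1$ is *admissible* if no element of $\Phi_0$ is a rational linear combination of $\Gamma$ with coefficient sum zero. We put $e_\Gamma=\sum_{\beta\in\Gamma}e_\beta$, where $0\ne e_\beta\in\mathfrak g_1$ has weight $\beta$. We let $\lambda_\Gamma$ be the shortest element of $Y$ taking the value $2$ on all of $\Gamma$. An admissible set $\Gamma$ is *spherical* if $\delta_{\lambda_\Gamma}(E)\le0$ for every subspace $E\supseteq\Gamma$.

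The $T$-orbit of $e_\Gamma$ does not depend on the choice of the $e_\beta$. Only the finitely many subspaces spanned by weights need to be tested.

**Lemma 2.12.** *Let $\Gamma$ be admissible, $\lambda=\lambda_\Gamma$ and $S=C_T(e_\Gamma)^\circ$.*

(i) *$\Gamma$ is a base of a root system contained in $\Phi$, and $\lambda$ is the sum of its positive coroots. It is the unique shortest element of $Y$ with all values on $\Gamma$ at least $2$.*

(ii) *$C_L(S)=T$, and $S$ is a maximal torus of $C_L(e_\Gamma)$.*

(iii) *$\lambda$ is optimal for $e_\Gamma$.*

(iv) *If $\Gamma'$ is admissible, then $e_{\Gamma'}\in G_0\cdot e_\Gamma$ if and only if $\Gamma'\in W_0\cdot\Gamma$.*

(v) *Over $\mathbb C$, the $S$-equivariant map $\operatorname{ad}e_\Gamma:\mathfrak g_i(j)\to\mathfrak g_{i+1}(j+2)$ is onto for $j\ge-1$.*

*Proof.* (i) By (W2), distinct elements of $\Gamma$ have non-positive inner product, so $\Gamma$ is a base. The sum of its positive coroots takes the value $2$ on $\Gamma$ and has the form $\sum c_\beta\beta^\vee$ with all $c_\beta>0$. So it equals $\lambda$, and $(\lambda,\mu-\lambda)\ge0$ whenever $\mu$ is at least $2$ on $\Gamma$.

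(ii) Admissibility says that no root of $L$ is trivial on $S$.

(iii) We have $S\subseteq P(e_\Gamma)$, so $P(e_\Gamma)$ meets $C_{G_0}(S)$ in a parabolic subgroup. This shares a maximal torus $uTu^{-1}$, with $u\in U$, with the Borel subgroup $TC_U(S)$ of $C_{G_0}(S)$. Hence $u^{-1}\cdot e_\Gamma\in e_\Gamma+V_{>2}$ has an optimal cocharacter $\mu\in Y$. It is at least $2$ on $\Gamma$, so $\|\mu\|\ge\|\lambda\|$ by (i).

(iv) Suppose $g\cdot e_\Gamma=e_{\Gamma'}$. By (iii) there is $u\in R_u(P(e_{\Gamma'}))$ with $ug\cdot\lambda_\Gamma=\lambda_{\Gamma'}$. Then $u\cdot e_{\Gamma'}$ has $\lambda_{\Gamma'}$-weight $2$, so it equals $e_{\Gamma'}$. Thus we may assume $g\cdot\lambda_\Gamma=\lambda_{\Gamma'}$. By (ii) we may further assume that $g$ conjugates $S$ to $C_T(e_{\Gamma'})^\circ$, and then $g$ normalizes $T$. The converse is clear.

(v) Choose $f_\beta\in\mathfrak g_{-1}$ of weight $-\beta$ with $[e_\beta,f_\beta]=\beta^\vee$. For $\beta\ne\beta'$ we have $[e_\beta,f_{\beta'}]=0$. So $(e_\Gamma,\lambda,\sum c_\beta f_\beta)$ is an $\mathfrak{sl}_2$-triple. ∎

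## 3. The Classification of the Spherical Nilpotent Orbits

### 3.1. Orbits of Height at Most Three

**Proposition 3.1.** *If $e\in\mathfrak g_1$ is nilpotent and $\operatorname{ht}(e)\le3$, then $G_0\cdot e$ is spherical.*

*Proof.* By [CP], an optimal cocharacter $\lambda$ for $e$ corresponds to a complex nilpotent orbit of height at most $3$. That orbit is spherical [Pa1], and so over $\mathbb C$ the $C_G(\lambda)$-module $\mathfrak g_{\ge2}$ is spherical [Pa2, §4]. The same holds over $k$, by Proposition 2.5. Lemma 2.9(i), applied to the trivial grading, shows that $G\cdot e$ is spherical.

Let $\tilde B$ be a $\theta$-stable Borel subgroup of $G$. It has finitely many orbits on $G\cdot e$. By Lemma 2.3, the connected solvable subgroup $(\tilde B^\theta)^\circ$ of $G_0$ has finitely many orbits on $G\cdot e\cap\mathfrak g_1$. ∎

### 3.2. Degenerating a Spherical Orbit

**Lemma 3.2.** *Let $x\in V^\circ\cap V(2)$ have a spherical $G_0$-orbit, and let $S\subseteq T$ be a torus fixing $x$. Then*
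$$\dim C_L(S)\cdot x+\dim C_U(S)\cdot x\le\dim C_{B_L}(S)/S.$$

*Proof.* If $ul$ fixes $x$, with $u\in U$ and $l\in L$, then so do $l$ and $u$, as one sees from the component of weight $2$. Thus the left side is $\dim C_P(S)\cdot x$. By Lemmas 2.9(ii) and 2.3, the group $C_{B_L}(S)/S$ has finitely many orbits on $C_P(S)\cdot x$. ∎

**Proposition 3.3.** *Let $0\neq e\in\mathfrak g_1$ be nilpotent with $G_0\cdot e$ spherical. After conjugating $e$, there is an admissible set $\Gamma$ with the following properties, where $x=e_\Gamma$, $\lambda=\lambda_\Gamma$ and $S=C_T(x)^\circ$.*

(i) *$\lambda$ is optimal for $e$, and $x\in\overline{G_0\cdot e}$.*

(ii) *$C_L(x)^\circ$ is reductive.*

(iii) *$V^S$ is spanned by the $e_\beta$ with $\beta\in\Gamma$.*

*Proof.* We may assume that $e$ has an optimal cocharacter $\lambda\in Y$. The component $e_2=\lim_{t\to0}t^{-2}\lambda(t)\cdot e$ lies in $\overline{G_0\cdot e}$, by Corollary 2.4. Choose $x$ in the closed $L^\perp$-orbit in $\overline{L^\perp\cdot e_2}$. By Theorem 2.6(ii), $x\ne0$ and $x\in V^\circ$. By Theorem 2.2, $G_0\cdot x$ is spherical.

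The stabilizer of $x$ in $L^\perp$ is reductive [Ri1]. Some homogeneous $L^\perp$-invariant of positive degree is non-zero at $x$, and $L=\lambda(k^*)L^\perp$. Hence $C_L(x)^\circ\subseteq L^\perp$, which gives (ii).

Conjugating by $L$, we may assume that $S=C_T(x)^\circ$ is a maximal torus of $C_L(x)$. By (ii), the orbit $C_L(S)\cdot x$ has dimension $\dim C_L(S)/S$. So Lemma 3.2 shows that $C_L(S)=T$ and that $C_U(S)$ fixes $x$.

Let $\Gamma$ be the set of weights occurring in $x$. Its span is the annihilator of $S$, which contains no root of $L$. By (W2), distinct elements of $\Gamma$ have non-positive inner product. As they lie in an open half-space, they are linearly independent. So $\Gamma$ is admissible, and we may take $x=e_\Gamma$. Lemma 2.12(i) gives $\lambda=\lambda_\Gamma$, proving (i).

By Lemmas 2.9(ii) and 2.3, the group $C_P(S)=TC_U(S)$ has an open orbit in $V^S$. So $T$ has an open orbit in $V(2)^S$, and the weights of $V(2)^S$ are just those in $\Gamma$. The open orbit in $V^S$ contains a point $y\in x+V^S_{>2}$, and
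$$\dim C_U(S)\cdot y\ge\dim V^S-\dim T/S=\dim V^S_{>2}.$$
Orbits of unipotent groups are closed, so $C_U(S)$ is transitive on $x+V_{>2}^S$. Since it fixes $x$, we get $V^S_{>2}=0$. ∎

We keep the notation of Proposition 3.3 until the end of Subsection 3.4.

Let $S'\subset S$ be a subtorus of codimension one, and write $P'$, $L'$, $U'$, $V'$ for its fixed points in $P$, $L$, $U$, $V$. Identify $S/S'$ with $k^*$. For an $S/S'$-module $N$, let $N^+$ and $N^-$ be the sums of the positive and of the negative weight spaces. Since $C_L(S)=T$, the number $a$ of positive roots of $L'$ equals $\dim\mathfrak l'^{\pm}$.

The reductive group $C_{L'}(x)^\circ$ has maximal torus $S$ and central subtorus $S'$, so its semisimple rank $\epsilon$ is $0$ or $1$. If $\epsilon=1$, let $s$ represent its non-trivial Weyl group element. Then $s$ fixes $x$ and inverts $S/S'$.

**Lemma 3.4.** *We have $\dim L'\cdot x=|\Gamma|+2a-2\epsilon$ and $a\le1+2\epsilon$. Each of the spaces $[\mathfrak u'^{\pm},x]$ has dimension at most $1$.*

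*Proof.* The first formula holds because $\dim L'=\dim T+2a$ and $\dim C_{L'}(x)=\dim S+2\epsilon$. As $\dim C_{B_L}(S')/S'=|\Gamma|+1+a$, Lemma 3.2 gives
$$a+\dim U'\cdot x\le1+2\epsilon.$$
Clearly $a\ge\epsilon$, so $\dim[\mathfrak u',x]\le\dim U'\cdot x\le1+\epsilon$. If $\epsilon=1$, then $s$ interchanges the two summands $[\mathfrak u'^{\pm},x]$. ∎

### 3.3. Non-Special Primes

**Lemma 3.5.** *Suppose that $p$ is not special. Let $\beta\in\Gamma$, and let $\mu\in\Phi_0$ lie outside the span of $\Gamma$, with $\langle\mu,\lambda\rangle\ge0$ and $\mu+\beta\in\Phi_1$. Then $[e_\mu,e_\beta]\ne0$ for a root vector $e_\mu\in\mathfrak g_0$.*

*Proof.* The $\mu$-string through $\beta$ in $\Phi_1$ spans a module for the $\mathrm{SL}_2$ attached to $\mu$. It has highest weight $d\le3$ and dimension $d+1$. If $p=0$ or $d<p$, the module is simple and $e_\mu$ kills only its highest weight space.

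If $p=3$, then $\Phi$ is not of type $G_2$, by (W1) and our assumptions on $p$. So $d\le2$.

If $p=2$, then $m$ is odd, so $\Phi$ is simply laced or of type $G_2$. In the first case $d=1$. In the second, $\Gamma=\{\beta\}$ and $\lambda=\beta^\vee$, so $(\mu,\beta)\ge0$. In type $G_2$ this forces $d=3$ and $\langle\beta,\mu^\vee\rangle=1$. The module is then the tensor product of $k^2$ with its Frobenius twist, and $e_\mu$ maps its weight space $1$ onto its weight space $3$. ∎

**Proposition 3.6.** *Suppose that $p$ is not special. Then $P\cdot x$ is dense in $V$. Moreover, $\dim V'^{\pm}_{>2}\le1$ for every $S'$ as above.*

*Proof.* The subspaces $V^S$ and $V^{S'}$, for varying $S'$, span $V$, and $T\cdot x$ is dense in $V^S$. If $P'\cdot x$ is dense in $V'$ for each $S'$, then the tangent space of $P\cdot x$ at $x$ is all of $V$. So we fix $S'$.

Consider the matrix of $\operatorname{ad}x:\mathfrak p'^+\to V'^+$ in bases of weight vectors. By Lemma 3.5 and (W3), over both $k$ and $\mathbb C$ the entry in row $\gamma$ and column $\mu$ is non-zero exactly when $\gamma-\mu\in\Gamma$. Over $\mathbb C$ the rows are linearly independent, by Lemma 2.12(v).

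The supports of two distinct rows $\gamma,\gamma'$ share at most one column, because $\gamma-\gamma'$ is a difference of elements of $\Gamma$ in at most one way. It follows that *over $k$ any one or two rows are linearly independent*. Indeed, no row is zero, and two proportional rows would be supported on the same single column, so they would be proportional over $\mathbb C$ too.

The rows of $\lambda$-weight greater than $2$ have rank at most $1$, by Lemma 3.4. So there is at most one such row, and $[\mathfrak u'^+,x]=V'^+_{>2}$. The same applies to the other sign, and $V^S_{>2}=0$. Thus $\dim U'\cdot x=\dim V'_{>2}$.

It remains to prove that $L'\cdot x$ is dense in $V'(2)$. By Lemma 3.4 and Proposition 3.3(iii), it suffices to show that $\dim V'(2)^\pm\le a-\epsilon$. We treat the sign $+$. The map $\mathfrak l'^+\to V'(2)^+$ is onto over $\mathbb C$, so $\dim V'(2)^+\le a$.

Suppose that equality holds and $\epsilon=1$. This map then has a square matrix of size $a\le3$, invertible over $\mathbb C$. It is singular over $k$, since it kills a root vector of $C_{L'}(x)^\circ$. Hence $a=3$, and there is a relation involving all three rows. Each column therefore has at least two non-zero entries. So any two of the columns $\mu_1,\mu_2,\mu_3$ share a row, and each $\mu_i-\mu_j$ with $i\ne j$ is a difference of two elements of $\Gamma$.

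In particular, the $\mu_i$ have the same non-zero restriction to $S$. The roots of $L'$ are the $\pm\mu_i$, so $L'$ has type $3A_1$. The element $s\in L'$ normalizes $T=C_L(S)$ and inverts $S/S'$, whence $s\mu_i=-\mu_i$ for all $i$. It also permutes $\Gamma$. So whenever $\mu_i-\mu_j=\beta-\beta'$, it interchanges $\beta$ and $\beta'$. Thus $\mu_1-\mu_2$, $\mu_2-\mu_3$ and $\mu_3-\mu_1$ belong, up to sign, to a linearly independent family indexed by the $2$-cycles of $s$ on $\Gamma$. Three such vectors cannot add up to zero. This contradiction completes the proof. ∎

### 3.4. Orbits of Large Height

We need one computation with Dynkin diagrams.

**Lemma 3.7.** *Let $\Delta$ be a base of an irreducible reduced root system of rank at least $2$, let $\alpha\in\Delta$, and put $\Delta'=\Delta\setminus\{\alpha\}$. Let $n$ be the value of $-\alpha$ on the sum of the positive coroots of $\Delta'$. Let $h$ be the largest Coxeter number of a component of $\Delta'$. Then $n\le2h-1$. If equality holds and $h\ge3$, then $(\Delta,\Delta')$ is one of the following:*

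- *$(B_{3r},A_{2r-1}B_r)$ or $(D_{3r+1},A_{2r-1}D_{r+1})$, with $h=2r\ge4$;*
- *$(F_4,A_1\tilde A_2)$ or $(E_6,A_1A_2A_2)$, with $h=3$;*
- *$(E_8,A_3A_4)$ with $h=5$, or $(E_8,A_7)$ with $h=8$.*

*Proof.* The number $n$ is a sum over the components of $\Delta'$. For classical $\Delta$ the values are as follows.

| $\Delta$ | $\Delta'$ | $n$ | $h$ |
|---|---|---|---|
| $A_{a+b-1}$ | $A_{a-1}A_{b-1}$ | $a+b-2$ | $\max(a,b)$ |
| $B_{a+b}$, $b\ge0$ | $A_{a-1}B_b$ | $a+2b-1$ | $\max(a,2b)$ |
| $C_{a+b}$, $b\ge1$ | $A_{a-1}C_b$ | $a+2b-2$ | $\max(a,2b)$ |
| $C_a$ | $A_{a-1}$ | $2a-2$ | $a$ |
| $D_{a+b}$, $b\ge2$ | $A_{a-1}D_b$ | $a+2b-3$ | $\max(a,2b-2)$ |
| $D_a$ | $A_{a-1}$ | $2a-4$ | $a$ |

For exceptional $\Delta$ we list $(n,h)$ as $\alpha$ runs through the simple roots in Bourbaki's order.

| $\Delta$ | $(n,h)$ |
|---|---|
| $G_2$ | $(1,2),(3,2)$ |
| $F_4$ | $(9,6),(5,3),(3,3),(6,6)$ |
| $E_6$ | $(10,8),(9,6),(7,5),(5,3),(7,5),(10,8)$ |
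| $E_7$ | $(15,10),(12,7),(9,6),(6,4),(8,5),(11,8),(16,12)$ |
| $E_8$ | $(21,12),(15,8),(11,7),(7,5),(9,5),(12,8),(17,12),(27,18)$ |

Both assertions can be read off. ∎

**Proposition 3.8.** *In every characteristic, a spherical nilpotent orbit $G_0\cdot e$ in $\mathfrak g_1$ satisfies $\operatorname{ht}(e)\le\max(3,2m)$.*

*Proof.* First we show that $\mathfrak g(j)^S=0$ for $j>2m$. If $\mathfrak g_i(j)^S\ne0$, then Lemma 2.12(v) gives $\mathfrak g_{i-l}(j-2l)^S\ne0$ for $0\le l<m$. One of these spaces lies in $V^S_{>2}$, contrary to Proposition 3.3(iii). The highest root of a component of $\Gamma$ with Coxeter number $h$ has $\lambda$-weight $2h-2$. So all these Coxeter numbers are at most $m+1$.

Suppose that $n=\operatorname{ht}(e)>\max(3,2m)$. By Lemma 2.8 there is $\gamma\in\Phi_i$, for some $i$, with $\langle\gamma,\lambda\rangle=n$. By the first paragraph, $\gamma$ is not in the span of $\Gamma$. By maximality of $n$, we have $(\gamma,\beta)\ge0$ for all $\beta\in\Gamma$. So $\Gamma\cup\{-\gamma\}$ is a base of a root system. Apply Lemma 3.7 to its component $\Delta$ containing $\alpha=-\gamma$. We obtain $n=2m+1$ and $h=m+1\ge3$, and $(\Delta,\Delta')$ is one of the listed pairs. Put $S'=(S\cap\ker\gamma)^\circ$.

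Over $\mathbb C$, the vectors $e_\beta,f_\beta$ with $\beta\in\Gamma$ generate a semisimple subalgebra. The weight space of $\gamma$ in $\mathfrak g_i$ generates a simple module $N$ for it, with highest weight $\gamma$, and $N(j)\subseteq\mathfrak g_{i-(n-j)/2}$. There is an odd $t$ with $1\le t\le2m-1$ such that $N(t)$ and $N(t-2m)$ lie in $\mathfrak g_0$. Then $N(t+2)\subseteq\mathfrak g_1$ and $N(t-2m-2)\subseteq\mathfrak g_{-1}$. Put $t'=\min(t,2m-t)$, an odd number with $t'\le m$. Since $\Phi_{-1}=-\Phi_1$, one of the spaces $V'^\pm_{>2}$ has dimension at least $\dim N(t'+2)$.

We claim that $\dim N(t'+2)\ge2$. For odd $j>0$ the dimension of $N(j)$ is weakly decreasing in $j$. If $\Delta'$ is disconnected, then $\dim N(n-2)\ge2$ and $t'+2\le n-2$. Otherwise $\Delta'=A_7$ and $N=\bigwedge^3\mathbb C^8$, so $\dim N(11)=2$ and $t'+2\le9$. This proves the claim. If $p$ is not special, it contradicts Proposition 3.6.

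Let $p$ be special. Then $\theta$ is inner and $\Phi$ is the root system of $G$. As $|\Delta|\ge4$, we have $p=2$, so $m$ is odd. Also $\Phi$ has no subsystem of type $E$. Hence $\Delta$ has type $B_{3r}$ or $D_{3r+1}$, with $m=2r-1\ge3$.

In the usual coordinates for $\Delta$, the component $A_{2r-1}$ consists of the roots $\varepsilon_l-\varepsilon_{l+1}$ with $l<2r$, and $\langle\varepsilon_l,\lambda\rangle=m+2-2l$ for $l\le2r$. The next two coordinates $\eta_1,\eta_2$ have $\lambda$-weights $m+1$ and $m-1$. Replacing $\varepsilon_l$ by $-\varepsilon_{2r+1-l}$ for $l\le 2r$ if necessary, we may assume that the roots $\eta_j+\varepsilon_l$ of $\lambda$-weight $t'$ lie in $\Phi_0$.

Take $l=(2m+3-t')/2$, so that $3\le l\le2r$. Consider the submatrix of $\operatorname{ad}x$ with columns $\eta_1+\varepsilon_l$, $\eta_2+\varepsilon_{l-1}$ and rows $\eta_1+\varepsilon_{l-1}$, $\eta_2+\varepsilon_{l-2}$. It is triangular with diagonal entries $\pm1$. Both columns have $\lambda$-weight $t'$ and the same restriction $\pm\gamma|_S$ to $S$. So one of $[\mathfrak u'^\pm,x]$ has dimension at least $2$, contrary to Lemma 3.4. ∎

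### 3.5. The Classification

Propositions 3.1 and 3.8 give the first main theorem. The examples showing sharpness follow Theorem 4.3.

**Theorem 3.9.** *Let $G$ be connected reductive, in any characteristic $p$, and let $\theta^m=1$ with $p\nmid m$. Let $e\in\mathfrak g_1$ be nilpotent.*

(i) *If $\operatorname{ht}(e)\le3$, then $G_0\cdot e$ is spherical.*

(ii) *If $G_0\cdot e$ is spherical, then $\operatorname{ht}(e)\le\max(3,2m)$.*

*Both bounds are best possible for every $m$ and every $p\nmid m$.*

The second main theorem determines the spherical orbits.

**Theorem 3.10.** *Suppose in addition that $p$ is not special. Let $e\in\mathfrak g_1$ be nilpotent, conjugated so that it has an optimal cocharacter $\lambda\in Y$. The following are equivalent:*

(i) *$G_0\cdot e$ is spherical;*

(ii) *$\delta_\lambda(E)\le0$ for every subspace $E\subseteq X$;*

(iii) *$e$ is $G_0$-conjugate to $e_\Gamma$ for a spherical admissible set $\Gamma$.*

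*The map $\Gamma\mapsto G_0\cdot e_\Gamma$ is a bijection from the $W_0$-orbits of spherical admissible sets to the spherical nilpotent orbits in $\mathfrak g_1$.*

*Proof.* The zero orbit corresponds to $\Gamma=\varnothing$, so let $e\ne0$. By (2.10) and Lemma 2.9(i), (ii) implies (i).

Assume (i), and take $x=e_\Gamma$ as in Proposition 3.3. Then $x\in\overline{G_0\cdot e}$, while $e\in V=\overline{P\cdot x}$ by Proposition 3.6. So $e$ and $x$ are conjugate. By Lemma 2.9(ii), $V$ is a spherical $L$-module. Now (2.10) gives (ii) and (iii).

Assume (iii), and form $L$ and $V$ from $\lambda_\Gamma$. To get (i) it suffices to show $\kappa_L(V)=0$, and by (2.10) we may do this over $\mathbb C$. There $L\cdot e_\Gamma+V_{>2}$ is open in $V$, by Lemma 2.12(v). A torus with a fixed point in this set is $L$-conjugate to a subtorus of $C_T(e_\Gamma)^\circ$, by Lemma 2.12(ii). The quantity maximized in Proposition 2.5 is unchanged by such a conjugation. Hence $\kappa_L(V)=\max_{E\supseteq\Gamma}\delta_{\lambda_\Gamma}(E)\le0$.

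The last assertion follows from Lemma 2.12(iv). ∎

## 4. Applications and Complements

### 4.1. Independence of the Characteristic

A spherical orbit in Theorem 3.10 has dimension $\dim G_0/P+\dim V$, by Proposition 3.6. This number, like Definition 2.11, involves only weights.

**Corollary 4.1.** *If $p$ is not special, the spherical nilpotent orbits in $\mathfrak g_1$ correspond bijectively to those of the complex grading of Subsection 2.5, with the same heights and dimensions. In particular, the classification for symmetric spaces in [Ki] and [BCG] holds for all odd $p$, except possibly for factors of type $G_2$ when $p=3$.*

For $m=1$, comparison with [Pa2, Thm. 3.4] shows that the spherical admissible sets are the Weyl conjugates of the sets of pairwise orthogonal simple roots. So Theorem 3.10 also extends the normal form in [FR, §4.2].

### 4.2. Complexity in Good Characteristic

**Proposition 4.2.** *Let $p$ be good or zero, and let $\lambda\in Y$ be optimal for the nilpotent element $e\in\mathfrak g_1$. Then $\kappa_{G_0}(G_0\cdot e)=\max_E\delta_\lambda(E)$.*

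*Proof.* Let $\tilde P$ be the parabolic subgroup of $G$ defined by $\lambda$. As $\lambda$ is $\tilde P$-conjugate to a cocharacter associated to $e$, the orbit $\tilde P\cdot e$ is open in $\mathfrak g_{\ge2}$ [Ja, Prop. 5.9]. By Lemma 2.3, $P\cdot e$ is open in $V$. Since $C_{G_0}(e)\subseteq P$, the fibre bundle formula of [FR, §2.7] gives $\kappa_{G_0}(G_0\cdot e)=\kappa_L(P\cdot e)=\kappa_L(V)$. Now use (2.10). ∎

### 4.3. Cyclic Quivers

Let $G=\mathrm{GL}(N)$, graded by a decomposition $N=\bigoplus_{i\in\mathbb Z/m}N_i$, so that $\mathfrak g_1=\bigoplus\operatorname{Hom}(N_i,N_{i+1})$. A nilpotent $e\in\mathfrak g_1$ has a homogeneous Jordan basis. The degrees in each Jordan block form an interval $I\subset\mathbb Z$, defined up to translation by $m\mathbb Z$. For intervals $I,J$ put
$$w_0(I,J)=\begin{cases}0&\text{if }I\cap J=\varnothing,\\ |I|-2&\text{if }I=J,\\ |I\cap J|&\text{if one lies in the other and avoids its endpoints},\\ |I\cap J|-1&\text{otherwise},\end{cases}$$
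and $w(I,J)=\sum_{s\in m\mathbb Z}w_0(I,J+s)$. The *graph of $e$* has the Jordan blocks as vertices, with $\max(w(I,J),0)$ edges between distinct blocks $I$ and $J$. Müller and Reineke [MR] determined when a whole representation space of a quiver is spherical. For nilpotent orbits we obtain the following.

**Theorem 4.3.** *The orbit $G_0\cdot e$ is spherical if and only if all Jordan blocks have size at most $m+1$ and the graph of $e$ is a forest, that is, has no cycles and no multiple edges.*

*Proof.* In a homogeneous Jordan basis, $e=e_\Gamma$ with $\Gamma$ admissible. The basis vector at $u\in I=[a,b]$ has $\lambda_\Gamma$-weight $2u-a-b$. The subspaces $E\supseteq\Gamma$ spanned by roots correspond to the partitions of the set of blocks.

Consider a translate $[c,d]$ of a second block, and put $z=a+b-c-d$. It contributes to (2.1) the following terms:

- the number of $u\in I$ with $u+1\in[c,d]$, if $z\ge0$;
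- the number of $u\in[c,d]$ with $u+1\in I$, if $z\le0$;
- the term $-|I\cap[c,d]|$, if $z=0$.

These add up to $w_0(I,[c,d])$. Hence $\delta_{\lambda_\Gamma}(E)$ is the sum, over the parts $Z$ of the partition, of
$$\sum_{I\in Z}q(I)+\sum_{\{I,J\}\subseteq Z}w(I,J)-(|Z|-1).$$
Here $q(I)$ counts the pairs $u,v\in I$ with $v-u>1$ and $v-u\equiv1\pmod m$. It vanishes exactly when $|I|\le m+1$. By Theorem 3.10, the bound on the block sizes is necessary, and together with the forest condition it is sufficient.

Suppose that the graph has a cycle, counting a double edge as one, and let $Z$ be the vertex set of a shortest cycle. We have $w(I,J)<0$ only when $I$ and $J$ are one-point intervals that agree modulo $m$. If $Z$ contained such a pair, then $|Z|\ge4$. The two neighbours of $I$ on the cycle would have translates containing $I$ in their interiors, and so would be adjacent. This gives a triangle, contrary to minimality. Thus $w\ge0$ on $Z$, and the partition into $Z$ and singletons has $\delta_{\lambda_\Gamma}(E)\ge1$. ∎

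A single block of size $m+1$ gives a spherical orbit of height $2m$. Three equal blocks of size $3$ give a non-spherical orbit of height $4$. For $m=1$, a short root vector in type $G_2$ has height $3$, by Lemma 2.12(iii). This proves the sharpness asserted in Theorem 3.9.

### 4.4. Special Primes

The numerical criterion survives in some special cases.

**Proposition 4.4.** *Conditions (i) and (ii) of Theorem 3.10 are equivalent unless $p=2$, $m\ge3$ and $G$ has a factor of type $B_n$, $C_n$ or $F_4$.*

*Proof.* The proof that (ii) implies (i) works for all $p$. For the converse we may assume that $G$ is simple, and that $m=1$ or $G$ has type $G_2$. If $\operatorname{ht}(e)\le3$, then Proposition 3.1 applies to the open $P$-orbit in $V^\circ$, so $V$ is spherical by Lemma 2.9(ii). Otherwise $m>1$ by Theorem 3.9, so $G$ has type $G_2$, and $|\Gamma|=2$ in Proposition 3.3. Then $S=1$, and $T$ has a dense orbit in $V=V^S$. ∎

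**Examples 4.5.** (i) For $m=1$, Fowler and Röhrle [FR, §4.5] exhibit spherical orbits in type $B_2$ with $p=2$, and in type $G_2$ with $p=3$, that contain no sum of root vectors for pairwise orthogonal simple roots. So the parametrization in Theorem 3.10 fails for both special primes.

(ii) Let $G=\mathrm{Sp}_8$ and $p=2$, let $m\ge5$ be odd, and give the simple roots the degrees $0,1,0,1$. Then $G_0=\mathrm{GL}_2\times\mathrm{GL}_2$ acts on pairs of $2\times2$ matrices $(A,C)$, with $C$ symmetric, by $(g,h)\cdot(A,C)=(gAh^{-1},hCh^t)$. The set $\Gamma=\{\varepsilon_1-\varepsilon_3,\varepsilon_2-\varepsilon_4,\varepsilon_3+\varepsilon_4\}$ is admissible, with $V=\mathfrak g_1$ and $\delta_{\lambda_\Gamma}(X)=7-2-4=1$. However, the stabilizer of $e_\Gamma=\big(1,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\big)$ is the diagonal $\mathrm{SL}_2$, which is spherical by the Bruhat decomposition. So the exception in Proposition 4.4 cannot be dropped.

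We leave open the problem of listing the additional spherical orbits that occur for special primes when $m>1$.
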